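\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Cohomological rigidity of loop spaces]{Cohomological rigidity of the loop spaces of quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  The cohomology ring of a quasitoric manifold does not determine its homotopy type, even over a cube. We prove that it determines the loop space as an H-space whenever the underlying polytope is a product of a flag polytope and simplices, and we classify these H-spaces. Over flag polytopes, homotopy classes of H-maps between loop spaces correspond bijectively to homomorphisms of cohomology rings, and for $k\ge 2$, two loop spaces are $A_k$-equivalent if and only if the $2k$-skeleta of the manifolds are homotopy equivalent. It follows that rigidity holds for $A_2$-types and fails for $A_3$-types. The results for flag polytopes hold for all simply-connected spaces whose integral cohomology is a Koszul algebra generated in degree two.
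\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}\label{Introduction}

A quasitoric manifold, in the sense of Davis and Januszkiewicz \cite{DJ}, is a closed $2n$-manifold with a locally standard $T^n$-action whose orbit space is a simple polytope. It is built from the polytope and a characteristic matrix, and its cohomology ring can be read off from these data. The cohomological rigidity problem of Masuda and Suh \cite{MS}, which has guided much of toric topology, asks whether this ring determines the manifold. The answer is affirmative for several families, including Bott manifolds \cite{CHJ}, and $p$-locally stably in a range of dimensions \cite{HK}. However, Fu, Gong, Ivanov and Li \cite{FGIL} recently found quasitoric manifolds over the $4$-cube which have isomorphic cohomology rings and are not homotopy equivalent. So the problem now is to find out how much of the integral homotopy type the cohomology ring does determine.

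Loop spaces provide a scale for measuring this. One can compare $\Omega M$ and $\Omega M'$ as spaces, as H-spaces, or as $A_k$-spaces in the sense of Stasheff \cite{St}. The first two comparisons are the cases $k=1,2$ of the third, and $k=\infty$ amounts to comparing the homotopy types of $M$ and $M'$. For $k=1$ the characteristic matrix plays no role. Moreover, if the polytope is flag, that is, pairwise intersecting facets always have a common point, then the homotopy type of $\Omega M$ depends only on the Betti numbers of $M$, by Stanton \cite{Stn} and Vylegzhanin \cite{V}. For $k=2$ the characteristic matrix matters. Hasui, Kishimoto, Tong and Tsutaya \cite{HKTT} determined when $\Omega M$ is homotopy commutative, and found both commutative and noncommutative examples over the same product of $3$-simplices.

In this paper, we determine the whole multiplication of $\Omega M$, and show that cohomological rigidity holds for it. Coefficients are integers unless otherwise stated. For simply-connected spaces $X$ and $Y$, a map $f\colon\Omega X\to\Omega Y$ induces a homomorphism $H_2(X)=\pi_1(\Omega X)\to\pi_1(\Omega Y)=H_2(Y)$. We denote its dual by
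\[
  f^\sharp\colon H^2(Y)\to H^2(X).
\]
We regard a point as a flag polytope.

\begin{theorem}
  \label{main}
  Let $M$ be a quasitoric manifold over a product of a flag polytope and simplices, and let $M'$ be any quasitoric manifold. For every graded ring isomorphism $\phi\colon H^*(M')\to H^*(M)$, there is an H-equivalence $f\colon\Omega M\to\Omega M'$ such that $f^\sharp=\phi$ in degree two.
\end{theorem}

The theorem applies to all quasitoric manifolds over cubes, permutohedra and associahedra, and to all generalized Bott manifolds. No prime is inverted. For these manifolds, the cohomology ring therefore determines the groups $[\Sigma A,M]$ for all CW complexes $A$, as well as all Whitehead products and compositions in $\pi_*(M)$ (Lemma \ref{composition}).

Over flag polytopes we can describe the entire scale, and here no torus action is needed. We call a simply-connected space $X$ \emph{Koszul} if $H_*(X)$ is free, of finite type and concentrated in even degrees, and if $H^*(X;\F)$ is a Koszul algebra generated by $H^2(X;\F)$ for every field $\F$. Quasitoric manifolds over flag polytopes are Koszul (Lemma \ref{base}), and so are the moduli spaces $\overline{\mathcal M}_{0,n}$ of stable rational curves, by Dotsenko \cite{D}. A Koszul space has a cell structure with only even-dimensional cells. We write $X_k$ for its $2k$-skeleton, whose homotopy type does not depend on the choice of such a structure.

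\begin{theorem}
  \label{Koszul}
  Let $X$ and $Y$ be Koszul spaces, and let $k\ge 2$.
  \begin{enumerate}
    \item The assignment $f\mapsto f^\sharp$ gives a bijection from the homotopy classes of H-maps $\Omega X\to\Omega Y$ to the graded ring homomorphisms $H^*(Y)\to H^*(X)$.
    \item An H-map $f\colon\Omega X\to\Omega Y$ is an $A_k$-map if and only if $f^\sharp$ is induced by a map $X_k\to Y_k$.
    \item $\Omega X$ and $\Omega Y$ are $A_k$-equivalent if and only if $X_k\simeq Y_k$.
  \end{enumerate}
  Moreover, a simply-connected space of finite type has loop space H-equivalent to $\Omega X$ if and only if its cohomology ring is isomorphic to $H^*(X)$.
\end{theorem}

Thus for quasitoric manifolds over flag $n$-polytopes, the $A_1$-type of the loop space carries the same information as the Betti numbers, the $A_2$-type the same as the cohomology ring, and the $A_n$-type the same as the homotopy type. Combining this with the examples of \cite{FGIL}, we see that Theorem \ref{main} is optimal on this scale.

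\begin{corollary}
  \label{sharp}
  There are two quasitoric manifolds over the $4$-cube with isomorphic cohomology rings whose loop spaces are H-equivalent but not $A_3$-equivalent.
\end{corollary}

In the presence of simplices, the H-type retains less than the cohomology ring, and we identify exactly what it retains. Let $M$ be a quasitoric manifold over
\begin{equation}
  \label{polytope}
  P=Q\times\Delta^{n_1}\times\cdots\times\Delta^{n_s},\qquad Q\text{ flag},\quad n_1,\ldots,n_s\ge 2,
\end{equation}
where any factors $\Delta^1$ are absorbed into $Q$. Let $qH^*(M)$ be the quotient of the symmetric algebra $\Sym H^2(M)$ by the ideal generated by the quadratic relations of $H^*(M)$. Let $w_i\in H^2(M;\F_2)$ be the sum of the classes dual to the $n_i+1$ characteristic submanifolds coming from the facets of $\Delta^{n_i}$. Let $w(M)$ denote the multiset of pairs $(n_i,w_i)$.

\begin{theorem}
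  \label{classification}
  Let $M$ and $M'$ be quasitoric manifolds over polytopes of the form \eqref{polytope}. An isomorphism $\phi\colon H^2(M')\to H^2(M)$ equals $f^\sharp$ for an H-equivalence $f\colon\Omega M\to\Omega M'$ if and only if it extends to an isomorphism $qH^*(M')\to qH^*(M)$ and carries $w(M')$ to $w(M)$.
\end{theorem}

For example, the main theorem of \cite{HKTT} says that $\Omega M$ is homotopy commutative exactly when $P=(\Delta^3)^s$ and all $w_i$ vanish. By Theorem \ref{classification}, every homotopy commutative loop space of a quasitoric manifold is then H-equivalent to $(\Omega\C P^3)^s$ for some $s$. We do not know whether Theorem \ref{main} holds over all simple polytopes.

We now discuss earlier work. Rationally, a formal space with Koszul cohomology is coformal, and its loop homology is the quadratic dual algebra. See Berglund \cite{Be}, from whom we adapt the term Koszul space, and Panov and Ray \cite{PR} for toric spaces. Recovering the cohomology from the H-type is an application of this duality. The new direction is the construction of integral H-maps and $A_k$-maps in situations where no corresponding map of spaces exists. For Davis--Januszkiewicz spaces of flag complexes, Panov and Theriault \cite{PT} showed that the inclusion of the wedge has a right homotopy inverse after looping, and Panov, Theriault and Vylegzhanin \cite{PTV} studied the homotopy classes generated by the canonical $2$-spheres. Two techniques below have precedents. Basu and Basu \cite{BB} used Koszul duality and Poincar\'e--Birkhoff--Witt bases to decompose loop spaces of highly connected manifolds, and the cofibration in Lemma \ref{null} is of the kind introduced by Beben and Theriault \cite{BT}.

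In Section \ref{Decomposition}, we decompose the loop space of a Koszul space $X$ so as to obtain a right homotopy inverse of $\Omega X_1\to\Omega X$. In Section \ref{Maps}, we show that the skeleta of $X$ and the projective spaces of $\Omega X$ factor through each other over $X$, and we deduce Theorem \ref{Koszul}. In Section \ref{Quasitoric}, we prove Theorems \ref{classification} and \ref{main} and Corollary \ref{sharp}.

%%%%% Section 2 %%%%%

\section{Loop space decomposition}\label{Decomposition}

In this section, we compute the loop homology of a Koszul space and realize a basis of it by maps into $\Omega X_1$. Spaces are pointed and have the homotopy type of CW complexes, and we use Moore paths and loops.

We recall the facts on Koszul algebras that we need; see \cite[Chapter 2]{PP}. Let $R=\bigoplus_{i\ge 0}R_i$ be a Koszul algebra of finite type over a field $\F$, and let $R^!=T(R_1^*)/(R_2^*)$ be its quadratic dual. Then $\Ext_R(\F,\F)=R^!$ with $\Ext^i$ in weight $i$. The algebra $R^!$ is Koszul with dual $R$, and the Hilbert series satisfy $h_{R^!}(t)h_R(-t)=1$. Finally, the Koszul complex
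\[
  \cdots\to R^!\otimes R_2^*\to R^!\otimes R_1^*\to R^!\to\F\to 0
\]
is exact. Its differential is the $R^!$-linear extension of the map $R_i^*\to R_1^*\otimes R_{i-1}^*$ dual to the product.

Let $X$ be a Koszul space. Since $H^*(X)$ is free of finite type and its reduction modulo every prime is a quadratic algebra, $H^*(X)$ is the quotient of $\Sym H^2(X)$ by its quadratic relations. We put
\[
  U=H_*(\Omega X)\quad\text{and}\quad V=U_1=H_2(X).
\]

\begin{lemma}
  \label{loop homology}
  The ring $U$ is free of finite type as an abelian group and is generated by $V$. The differential $d^2$ in the Serre spectral sequence of the path fibration over $X$ gives an exact sequence
  \begin{equation}
    \label{resolution}
    \cdots\to U\otimes H_4(X)\to U\otimes H_2(X)\to U\to\Z\to 0.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\F$ be a field, and let $R_i=H^{2i}(X;\F)$. The cobar spectral sequence is a spectral sequence of algebras from $\Ext_R(\F,\F)=R^!$ to $H_*(\Omega X;\F)$, in which $\Ext^i$ has total degree $i$. Its differentials raise $i$ and lower the total degree, so it collapses. Hence $H_*(\Omega X;\F)$ is generated in degree one and has Hilbert series $1/h_R(-t)$, which does not depend on $\F$. Since $U$ is of finite type, the first statement follows.

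  The Serre spectral sequence is one of $U$-modules. By the Leibniz rule in its cohomological version, $d^2\colon H_{2i}(X)\to V\otimes H_{2i-2}(X)$ is dual to the cup product, up to sign. Then $d^2d^2=0$ shows that $U\otimes\F$ is a quotient of $R^!$, and the two are equal because they have the same Hilbert series. So \eqref{resolution} tensored with $\F$ is the Koszul complex, which is exact. As this holds for every $\F$ and the groups are free of finite type, \eqref{resolution} is exact.
\end{proof}

\begin{lemma}
  \label{recognition}
  If $Y$ is a simply-connected space of finite type such that $H_*(\Omega Y)\cong U$ as graded rings, then $Y$ is Koszul.
\end{lemma}

\begin{proof}
  With the above notation, the Rothenberg--Steenrod spectral sequence is a spectral sequence of algebras from $\Ext_{R^!}(\F,\F)=R$ to $H^*(Y;\F)$, in which $\Ext^i$ has total degree $2i$. It collapses by parity, and each total degree has only one filtration quotient. So $H^*(Y;\F)\cong H^*(X;\F)$ as algebras for every $\F$. In particular, $H_*(Y)$ is free and concentrated in even degrees.
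\end{proof}

We will use the following properties of the James construction \cite{J}. If $A$ is connected, then every map $A\to\Omega Y$ extends to an H-map $\Omega\Sigma A\to\Omega Y$, which is unique up to homotopy and is a loop map. Moreover, $\Sigma\Omega\Sigma A\simeq\bigvee_{i\ge 1}\Sigma A^{\wedge i}$.

\begin{proposition}
  \label{section}
  Let $X$ be a Koszul space. Then the map $\Omega X_1\to\Omega X$ has a right homotopy inverse, and $\Sigma\Omega X$ is homotopy equivalent to a wedge of spheres.
\end{proposition}

\begin{proof}
  We construct a weak product $\Pi$ of spheres and loop spaces of spheres, together with a map $\Pi\to\Omega X_1$ whose composite into $\Omega X$ is a homotopy equivalence. This implies both statements.

  First, we describe $U$. Let $S\subset U$ be the image of
  \[
    \pi_{>0}(\Omega X_1)\to H_*(\Omega X_1)\to U.
  \]
  It contains $V$, consists of primitive elements, and is closed under graded commutators, which are the Hurewicz images of Samelson products \cite{Sa}. Let $L$ be the subgroup of $U$ generated by $S$ and the squares of the homogeneous elements of $S$ of odd degree. It also consists of primitive elements. For odd $j$, $u,v\in S_j$ and $z\in U$, we have
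  \begin{equation}
    \label{squares}
    2u^2=[u,u],\qquad(u+v)^2=u^2+v^2+[u,v],\qquad[u^2,z]=[u,[u,z]].
  \end{equation}
  Hence $[L,L]\subset S$. Since $L_i=S_i$ unless $i\equiv 2\bmod 4$, the square of every element of $L$ of odd degree lies in $L$. Filter $U$ by the spans of products of at most $p$ elements of $L$, for $p\ge 0$. As $V$ generates $U$, we get a surjection
  \begin{equation}
    \label{PBW}
    \Lambda(L_{\mathrm{odd}})\otimes\Sym(L_{\mathrm{even}})\to\operatorname{gr}U.
  \end{equation}
  By \cite{MM}, $U\otimes\Q$ is the enveloping algebra of its primitive elements, which contain $L\otimes\Q$. So \eqref{PBW} is rationally injective by the Poincar\'e--Birkhoff--Witt theorem. Its source is torsion free, so it is an isomorphism.

  Next, we choose a basis of $L$. Let $j$ be odd. By \eqref{squares}, $L_{2j}/S_{2j}$ is an $\F_2$-vector space, and squaring is a linear surjection $S_j/2S_j\to L_{2j}/S_{2j}$. Since $\mathrm{GL}_r(\Z)\to\mathrm{GL}_r(\F_2)$ is onto, there are bases $u_1,\ldots,u_a$ of $L_j=S_j$ and $z_1,\ldots,z_c$ of $L_{2j}$ such that, for $b=\dim L_{2j}/S_{2j}$,
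  \[
    z_i-u_i^2\in S_{2j}\quad(i\le b)\qquad\text{and}\qquad z_i\in S_{2j}\quad(i>b).
  \]
  We call $(u_i,z_i)$ a pair for $i\le b$. In degrees divisible by $4$ we choose any basis. Then every unpaired basis element lies in $S$.

  Now we define the factors of $\Pi$. For $x\in S_i$, choose a map $S^i\to\Omega X_1$ representing $x$, and let $\bar{x}\colon\Omega S^{i+1}\to\Omega X_1$ be its extension to an H-map. For an unpaired basis element $x$ of odd degree $i$, we take the representing map $S^i\to\Omega X_1$. For one of even degree, we take $\bar{x}$, which sends the standard basis of homology to the powers of $x$ in $U$. For a pair $(u,z)$ with $|u|=j$, we put $y=z-u^2\in S_{2j}$ and take the composite
  \[
    \Omega S^{j+1}\xrightarrow{(1,H)}\Omega S^{j+1}\times\Omega S^{2j+1}\xrightarrow{\bar{u}\times\bar{y}}\Omega X_1\times\Omega X_1\to\Omega X_1,
  \]
  where $H$ is the James--Hopf map and the last map is the multiplication. Write $H_*(\Omega S^{j+1})=\Z[\iota]$ and $H_*(\Omega S^{2j+1})=\Z[\kappa]$. The classes $\iota^2$ and $\kappa=H_*(\iota^2)$ are primitive and $H_*$ is a map of torsion-free coalgebras, so $H_*(\iota^{2p})=\kappa^p$. For degree reasons, $H_*(\iota^{2p+1})=0$. Hence for $\epsilon=0,1$, the image of $\iota^{\epsilon+2p}$ in $U$ is
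  \[
    u^\epsilon\sum_{i=0}^p\binom{p}{i}(u^2)^iy^{p-i}.
  \]
  Since $u^2,y\in L$, this element has filtration $\epsilon+p$ and represents $u^\epsilon z^p$ in $\operatorname{gr}U$.

  Multiplying all these maps in a fixed order, we get a map $\Pi\to\Omega X_1$, where only finitely many factors contribute in each range of dimensions. By the isomorphism \eqref{PBW}, the composite $\Pi\to\Omega X$ is a homology equivalence. Both spaces are simple, so it is a homotopy equivalence.
\end{proof}

%%%%% Section 3 %%%%%

\section{Computation of $A_k$-maps}\label{Maps}

In this section, we compare the skeleta of a Koszul space $X$ with the projective spaces of $\Omega X$, and prove Theorem \ref{Koszul}.

Let $PX\to X$ be the path fibration, and let $F_k\subset PX$ be the preimage of $X_k$. So $F_k$ is the homotopy fiber of the inclusion $X_k\to X$, and $F_0=\Omega X$. The following lemma is a space-level form of the exactness of the Koszul complex.

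\begin{lemma}
  \label{null}
  The inclusion $F_k\to F_{k+1}$ is null-homotopic for every $k\ge 0$.
\end{lemma}

\begin{proof}
  For $k=0$, the inclusion is the connecting map of the homotopy fibration $F_1\to X_1\to X$. It is null-homotopic by Proposition \ref{section}.

  Let $k\ge 1$. The $E^2$-term of the Serre spectral sequence of $F_k\to X_k$ is the part of \eqref{resolution} from $U\otimes H_{2k}(X)$ to $U$. By Lemma \ref{loop homology}, the $E^3$-term consists of $\Z$ in degree zero and a subgroup of the last column. So the map
  \[
    \widetilde{H}_*(F_k)\to H_*(F_k,F_{k-1})=U\otimes H_{2k}(X)
  \]
  is injective, and $H_*(F_k)$ is free. The same injectivity for $k+1$ shows that the map $\widetilde{H}_*(F_k)\to\widetilde{H}_*(F_{k+1})$ is zero.

  Write $G=\Omega X$. Let $D$ be the wedge of the discs $D^{2k+2}$ indexed by the $(2k+2)$-cells of $X$, and let $\partial D$ be the wedge of their boundaries. Lift the pointed characteristic map $D\to X_{k+1}$ to $F_{k+1}$ and let $G$ act on the lift. This trivializes the path fibration over $D$, so $F_{k+1}$ is the homotopy pushout of
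  \[
    G\times D\longleftarrow G\times\partial D\xrightarrow{\ a\ }F_k.
  \]
  The restriction of $a$ to $G\times *$ is the inclusion $F_0\to F_k$, which is null-homotopic by the case $k=0$. So $a$ factors, up to homotopy, through a map
  \[
    \bar{a}\colon C=(G\times\partial D)/(G\times *)\to F_k.
  \]
  The homotopy pushout of $G\times D\leftarrow G\times\partial D\to C$ is the contractible space $(G\times D)/(G\times *)$. Hence there is a homotopy cofibration
  \[
    C\xrightarrow{\ \bar{a}\ }F_k\to F_{k+1},
  \]
  and $\bar{a}$ is surjective in homology by the previous paragraph.

  By Proposition \ref{section}, $C\simeq\partial D\vee(G\wedge\partial D)$ is a wedge of spheres, so all its homology classes are spherical. Lifting a basis of $\widetilde{H}_*(F_k)$, we get a map from a wedge of spheres to $C$ whose composite with $\bar{a}$ is a homology equivalence. Since $F_k$ is $2k$-connected, this composite is a homotopy equivalence. Thus $\bar{a}$ has a right homotopy inverse, and so $F_k\to F_{k+1}$ is null-homotopic.
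\end{proof}

We recall the fiber-cofiber construction of Ganea; see \cite[Chapters 1 and 2]{CLOT}. A map $q\colon E\to X$ with homotopy fiber $F$ has a canonical extension $q'\colon E\cup CF\to X$. If $q$ factors through another map $r$ up to homotopy, then $q'$ factors through $r'$ up to homotopy. Starting from $*\to X$ and iterating, we get maps
\[
  p_k\colon P_k\Omega X\to X,
\]
where $P_k\Omega X$ has the homotopy type of the $k$-th projective space of $\Omega X$ and $p_1\colon\Sigma\Omega X\to X$ is the evaluation map. The homotopy fiber of $p_k$ is the join of $k+1$ copies of $\Omega X$, so $p_k$ is an isomorphism on $\pi_2$ for $k\ge 1$. Every map into $X$ from a space of Lusternik--Schnirelmann category at most $k$ factors through $p_k$ up to homotopy.

\begin{proposition}
  \label{Ganea}
  Let $X$ be a Koszul space. For every $k\ge 0$, each of the maps $p_k\colon P_k\Omega X\to X$ and $X_k\to X$ factors through the other, up to homotopy.
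\end{proposition}

\begin{proof}
  The space $X_k$ is built from a point by attaching $k$ cones, so its category is at most $k$. Hence the inclusion $i_k\colon X_k\to X$ factors through $p_k$.

  We prove the converse by induction on $k$, the case $k=0$ being trivial. If $p_k$ factors through $i_k$, then $p_{k+1}$ factors through $i_k'\colon X_k\cup CF_k\to X$. On the cone, $i_k'$ is the projection to $X$ of a map $CF_k\to PX$ extending the inclusion of $F_k$. Since $PX$ is contractible, any two such extensions are homotopic relative to $F_k$. By Lemma \ref{null}, there is one with image in $F_{k+1}$. Therefore $i_k'$ is homotopic to a map into $X_{k+1}$.
\end{proof}

A map $f\colon\Omega X\to\Omega Y$ is an $A_k$-map if and only if its adjoint $\Sigma\Omega X\to Y$ extends over $P_k\Omega X$; see \cite[Chapter 8]{St} and \cite{Ts}. The $A_2$-maps are the H-maps. An $A_k$-equivalence is an $A_k$-map which is a homotopy equivalence. We obtain the following universal property of $\Omega X$, in which $Y$ need not be Koszul.

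\begin{proposition}
  \label{universal}
  Let $X$ be a Koszul space, let $Y$ be a simply-connected space, and let $k\ge 2$.
  \begin{enumerate}
    \item Two H-maps $\Omega X\to\Omega Y$ which agree on $\pi_1$ are homotopic.
    \item A homomorphism $\psi\colon\pi_2(X)\to\pi_2(Y)$ is induced by an $A_k$-map $\Omega X\to\Omega Y$ if and only if it is induced by a map $X_k\to Y$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We have $X_1=\Sigma A$ for a wedge of circles $A$. The restrictions of the two H-maps to $\Omega X_1$ agree on $A$ up to homotopy, so they are homotopic by the uniqueness of the James extension. Then (1) follows from Proposition \ref{section}.

  By the above criterion, $\psi$ is induced by an $A_k$-map if and only if there is a map $e\colon P_k\Omega X\to Y$ with $e_*=\psi\circ(p_k)_*$ on $\pi_2$. Given such a map, we compose it with the lift $X_k\to P_k\Omega X$ of Proposition \ref{Ganea}, and get a map $X_k\to Y$ inducing $\psi$. Conversely, given a map $X_k\to Y$ inducing $\psi$, its composite with the lift $P_k\Omega X\to X_k$ serves as $e$. This proves (2).
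\end{proof}

For $k=2$, the condition in (2) is algebraic. By \cite{W}, $\pi_3(X_1)$ is naturally isomorphic to the dual $\Gamma(H_2(X))$ of $\Sym^2H^2(X)$, and the attaching maps of the $4$-cells define the map
\[
  H_4(X)\to\Gamma(H_2(X))
\]
dual to the cup product. Since the cup product is onto, this map identifies $H_4(X)$ with the annihilator of the quadratic relations. Its cokernel is $\pi_3(X)$.

\begin{lemma}
  \label{four}
  Let $X$ and $Y$ be Koszul spaces. A map $h\colon X_1\to Y_1$ extends to a map $X_2\to Y_2$ if and only if $h^*\colon H^2(Y)\to H^2(X)$ extends to a ring homomorphism $H^*(Y)\to H^*(X)$.
\end{lemma}

\begin{proof}
  The map $h$ extends if and only if $\Gamma(h_*)$ carries $H_4(X)$ into $H_4(Y)$. Passing to annihilators, this means that $h^*$ carries the quadratic relations of $Y$ to those of $X$. These relations define the ring $H^*(Y)$.
\end{proof}

We can now prove Theorem \ref{Koszul}.

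\begin{proof}
  [Proof of Theorem \ref{Koszul}]
  Every homomorphism $H^2(Y)\to H^2(X)$ is induced by a map $X_1\to Y_1$, and has at most one extension to a ring homomorphism. So (1) and (2) follow from Proposition \ref{universal}, Lemma \ref{four} and cellular approximation. The bijection in (1) respects composition and identities, so H-equivalences correspond to ring isomorphisms.

  If $f$ is an $A_k$-equivalence, then by (2), $f^\sharp$ is induced by a map $g\colon X_k\to Y_k$. As the cohomology is generated in degree two, $g^*$ is the truncation of the ring isomorphism extending $f^\sharp$. So $g$ is a homotopy equivalence. Conversely, a homotopy equivalence $X_k\to Y_k$ identifies the quadratic relations because $k\ge 2$, so it gives a ring isomorphism $H^*(Y)\to H^*(X)$. The corresponding H-equivalence is an $A_k$-map by (2). This proves (3).

  Under either condition in the last statement, the space in question is Koszul, by Lemma \ref{recognition} or by the universal coefficient theorem. So that statement follows from (1).
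\end{proof}

%%%%% Section 4 %%%%%

\section{Quasitoric manifolds over $Q\times\Delta^{n_1}\times\cdots\times\Delta^{n_s}$}\label{Quasitoric}

In this section, we prove Theorems \ref{classification} and \ref{main} and Corollary \ref{sharp}. We refer to \cite{BP,DJ} for the basic facts on quasitoric manifolds.

Let $M$ be a quasitoric manifold over the polytope $P$ in \eqref{polytope}, where $P$ has dimension $n$ and $m$ facets. Then $M=Z_P/T$, where $Z_P$ is the moment-angle manifold and $T\subset T^m$ is the kernel of the characteristic matrix, which acts freely. We have
\[
  Z_P=Z_Q\times Z,\qquad Z=S^{2n_1+1}\times\cdots\times S^{2n_s+1}.
\]
Put $X=ET\times_TZ_Q$. Let $E_i\to X$ be the complex vector bundle associated with the action of $T$ on $\C^{n_i+1}\supset S^{2n_i+1}$. Then $M\simeq ET\times_TZ_P$ is the fiber product of the sphere bundles of $E_1,\ldots,E_s$. So we regard $M$ as a bundle
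\begin{equation}
  \label{bundle}
  Z\to M\xrightarrow{\ p\ }X.
\end{equation}
As $Z$ is $4$-connected, $p$ identifies the cohomology of $X$ and $M$ in degrees $\le 4$. The bundle $E_i$ is the sum of the line bundles associated with the facets of $\Delta^{n_i}$, so $w_2(E_i)=w_i$.

\begin{lemma}
  \label{base}
  The space $X$ is Koszul, and $H^*(X)=qH^*(M)$. For every field $\F$, the Euler classes $g_i$ of the bundles $E_i$ form a regular sequence in $H^*(X;\F)$, and
  \[
    H^*(M;\F)=H^*(X;\F)/(g_1,\ldots,g_s).
  \]
\end{lemma}

\begin{proof}
  The space $X$ is simply-connected and of finite type, and it is the homotopy fiber of $ET^m\times_{T^m}Z_Q\to B(T^m/T)$. The cohomology of the source with coefficients in $\F$ is
  \[
    B=\F[x_1,\ldots,x_m]/(x_ax_b\mid a,b\text{ index disjoint facets of }Q),
  \]
  because $Q$ is flag. The polynomial generators of the cohomology of the target map to the linear forms $\theta_1,\ldots,\theta_n$ given by the rows of the characteristic matrix. The class $g_i$ is the product of the variables belonging to $\Delta^{n_i}$. So $g_1,\ldots,g_s$ is a regular sequence in $B$, and the quotient is the face ring of $P$. By \cite{DJ}, $\theta_1,\ldots,\theta_n$ is a regular sequence in the face ring, with quotient $H^*(M;\F)$.

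  Homogeneous regular sequences may be permuted, so $\theta_1,\ldots,\theta_n,g_1,\ldots,g_s$ is regular in $B$. The Eilenberg--Moore spectral sequence then gives
  \[
    H^*(X;\F)=B/(\theta_1,\ldots,\theta_n).
  \]
  The algebra $B$ is Koszul by \cite{F}, and dividing by a regular sequence of linear forms preserves this property \cite[Chapter 2, Section 5]{PP}. Since $H^*(X;\F)$ is concentrated in even degrees for all $\F$, $H_*(X)$ is free. Thus $X$ is Koszul. Its cohomology ring is quadratic and agrees with that of $M$ in degrees $\le 4$, so it is $qH^*(M)$.
\end{proof}

Since $Z$ is $4$-connected, the bundle \eqref{bundle} has a section $\sigma$ over the $4$-skeleton $X_2$. We take the basepoint of $M$ on $\sigma$, and put $\widehat{M}=p^{-1}(X_1)$. The next lemma describes the groups $[\Sigma A,M]$ in terms of $\widehat{M}$ and $X_2$.

\begin{lemma}
  \label{presentation}
  For a CW complex $A$, let $K(A)=\Ker([\Sigma A,X_1]\to[\Sigma A,X_2])$. Then there is an exact sequence of groups, natural in $A$,
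  \[
    1\to K(A)\xrightarrow{\ \sigma_*\ }[\Sigma A,\widehat{M}]\to[\Sigma A,M]\to 1.
  \]
\end{lemma}

\begin{proof}
  The inclusion $\widehat{M}\to M$ has homotopy fiber $F_1$, and its connecting map is the composite $\Omega M\to\Omega X\to F_1$. This is null-homotopic by Lemma \ref{null}, so the last map of the sequence is onto. The map $\sigma_*$ is injective as $\sigma$ is a section. Its image lies in the kernel of the last map because $\sigma$ is defined over $X_2$.

  Let $\beta$ be in that kernel. Then $p_*\beta\in[\Sigma A,X_1]$ becomes trivial in $X$, so it lifts to $F_1$. Since $F_1\to F_2\to X_2$ is null-homotopic by Lemma \ref{null}, we get $p_*\beta\in K(A)$. Hence $\gamma=\beta\cdot(\sigma_*p_*\beta)^{-1}$ is also in the kernel. As $p_*\gamma=1$, the element $\gamma$ comes from $[\Sigma A,Z]$. By Proposition \ref{section} and the existence of $\sigma$, the map $\Omega p$ has a right homotopy inverse, so $[\Sigma A,Z]\to[\Sigma A,M]$ is injective. Thus $\gamma=1$.
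\end{proof}

To recover the invariants from the H-type, we use the following general fact.

\begin{lemma}
  \label{composition}
  Let $Y,Y'$ be simply-connected spaces, let $f\colon\Omega Y\to\Omega Y'$ be an H-map, and let $W$ be a wedge of spheres of dimension $\ge 2$. For every map $\alpha\colon W\to Y$, there is a map $\alpha'\colon W\to Y'$ such that $f_*(\alpha\circ\beta)=\alpha'\circ\beta$ for all $\beta\in\pi_*(W)$. In particular, $f_*\colon\pi_*(Y)\to\pi_*(Y')$ preserves compositions and Whitehead products.
\end{lemma}

\begin{proof}
  Since $W$ is the suspension of a connected space, the H-map $f\circ\Omega\alpha$ is homotopic to a loop map $\Omega\alpha'$, by the uniqueness of the James extension.
\end{proof}

We turn to the proof of Theorem \ref{classification}. Objects associated with $M'$ are marked by a prime.

\begin{proof}
  [Proof of Theorem \ref{classification}]
  Suppose that $\phi$ satisfies the two conditions. We number the simplices so that $n_i=n_i'$ and $\phi(w_i')=w_i$. Let $h\colon X_1\to X_1'$ be a homotopy equivalence inducing $\phi$. By Lemmas \ref{four} and \ref{base}, both $h$ and its homotopy inverse extend over the $4$-skeleta. Hence
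  \[
    h_*K(A)=K'(A)
  \]
  for all $A$. The section $\sigma$ splits $E_i$ over $X_1$ as $\R\oplus\xi_i$, where $\xi_i$ is an oriented real bundle of rank $2n_i+1\ge 5$ with $w_2(\xi_i)=w_i$. Such bundles over a wedge of $2$-spheres are classified by their rank and $w_2$, so $\xi_i\cong h^*\xi_i'$. Thus $h$ is covered by a homotopy equivalence $\widehat{M}\to\widehat{M}'$ carrying $\sigma$ to $\sigma'$. By Lemma \ref{presentation}, it induces an isomorphism of groups
  \[
    [A,\Omega M]\cong[A,\Omega M']
  \]
  which is natural in $A$. By the Yoneda lemma, this isomorphism is induced by an H-equivalence $f\colon\Omega M\to\Omega M'$. Taking $A=S^1$, we get $f^\sharp=\phi$.

  Conversely, let $f\colon\Omega M\to\Omega M'$ be an H-equivalence. The kernel of
  \[
    \Gamma(\pi_2(M))=\pi_3(X_1)\xrightarrow{\ \sigma_*\ }\pi_3(M)=\pi_3(X)
  \]
  is the annihilator of the quadratic relations. By Lemma \ref{composition}, $f_*$ identifies it with the corresponding kernel for $M'$. So $f^\sharp$ extends to an isomorphism $qH^*(M')\to qH^*(M)$.

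  It remains to recover $w(M)$. Fix $d\ge 2$. Let $D_j\subset\pi_j(M)$ be the subgroup of those elements which factor through a finite wedge of spheres of dimensions between $2$ and $2d$. These subgroups are closed under Whitehead products with $\pi_2(M)$ and under composition with the Hopf map $\eta$. By Lemma \ref{composition}, $f_*D_j=D_j'$. By Lemma \ref{presentation},
  \begin{equation}
    \label{homotopy groups}
    \pi_j(M)=\sigma_*\pi_j(X_1)\oplus\bigoplus_{i=1}^s\pi_j(S^{2n_i+1}).
  \end{equation}
  Let $N\subset\widehat{M}$ be the subbundle on which the $i$-th coordinate equals that of $\sigma$ whenever $n_i\ge d$. The image of $\pi_j(N)$ in \eqref{homotopy groups} is the sum of the first summand and the summands with $n_i<d$, so it is contained in $D_j$. For $j\le 2d$ this image is all of $\pi_j(M)$, so every map into $M$ from a wedge as above factors through $N$. Hence $D_j$ is exactly the image of $\pi_j(N)$. Writing $\iota_i$ for the inclusion of the $i$-th sphere of the fiber, we get
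  \[
    \pi_{2d+1}(M)/D_{2d+1}=\bigoplus_{n_i=d}\Z\{\iota_i\},\qquad\pi_{2d+2}(M)/D_{2d+2}=\bigoplus_{n_i=d}\F_2\{\iota_i\circ\eta\}.
  \]
  Composition with $\eta$ identifies the mod $2$ reduction of the first group with the second. So the Whitehead product with $a\in\pi_2(M)=\pi_2(X_1)$ defines an endomorphism of this $\F_2$-vector space.

  To compute it, we pull back the sphere bundle of $\R\oplus\xi_i$ along $a\colon S^2\to X_1$. By \cite{JW}, the Whitehead product of the section and the fiber in this bundle is, up to sign, the image of the clutching class of $a^*\xi_i$ under the $J$-homomorphism
  \[
    \pi_1(SO(2d+1))\xrightarrow{\ \cong\ }\pi_{2d+2}(S^{2d+1}).
  \]
  Therefore
  \[
    [a,\iota_i]=\langle w_i,a\rangle\,\iota_i\circ\eta.
  \]
  Thus the classes $w_i$ with $n_i=d$, counted with multiplicity, are the simultaneous eigenvalues of these endomorphisms. All of this structure is preserved by $f_*$, so $f^\sharp$ carries $w(M')$ to $w(M)$.
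\end{proof}

To deduce Theorem \ref{main}, we show that the cohomology ring detects both the form of the polytope and the multiset $w(M)$. We keep the assumption that $M$ is a quasitoric manifold over the polytope \eqref{polytope}.

\begin{lemma}
  \label{form}
  If $M'$ is a quasitoric manifold over a simple polytope $P'$ and $H^*(M')\cong H^*(M)$, then $P'$ is combinatorially equivalent to a polytope of the form \eqref{polytope}.
\end{lemma}

\begin{proof}
  Let $\Q[P]$ denote the face ring. Since $\theta_1,\ldots,\theta_n$ is a regular sequence in it, there is an isomorphism of bigraded algebras
  \[
    \mathcal{T}(P):=\Tor^{\Q[x_1,\ldots,x_m]}(\Q[P],\Q)\cong\Tor^{\Sym H^2(M;\Q)}(H^*(M;\Q),\Q),
  \]
  as in \cite{CPS}. Hence $\mathcal{T}(P')\cong\mathcal{T}(P)=\mathcal{T}(Q)\otimes\Lambda(z_1,\ldots,z_s)$, where $z_i\in\Tor_1$ has internal degree $2n_i+2$. As $Q$ is flag, the part of $\Tor_1$ in internal degrees $\ge 6$ is spanned by the $z_i$. So a nonzero element $z$ of this part satisfies $za\ne 0$ for every $a\in\Tor_1$ which is not a multiple of $z$.

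  Let $K$ be the simplicial sphere dual to $P'$. The group $\Tor_1$ for $P'$ has a basis indexed by the minimal nonfaces $I$ of $K$, with internal degrees $2|I|$. The basis elements of two intersecting minimal nonfaces have zero product, because $\mathcal{T}(P')$ is concentrated in square-free multidegrees \cite[Section 3.2]{BP}. Hence every minimal nonface of cardinality $\ge 3$ is disjoint from all the others. So $K$ is the join of a flag complex and boundaries of simplices. The flag factor is the link of a simplex of $K$, so it is dual to a face of $P'$, and the statement follows.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main}]
  By Lemma \ref{form}, Theorem \ref{classification} applies to $M$ and $M'$. The ring isomorphism $\phi$ induces an isomorphism $qH^*(M')\to qH^*(M)$. So it suffices to describe $w(M)$ in terms of the ring $H^*(M)$.

  Let $R=qH^*(M)\otimes\F_2=H^*(X;\F_2)$. By the Cartan formula, $\Sq^2$ is the unique derivation of $R$ which squares the elements of degree two, so it is determined by the ring structure. Let $J_d$ be the ideal of $R$ generated by the elements of degree $\le 2d+2$ in the kernel of $R\to H^*(M;\F_2)$. By Lemma \ref{base}, it is generated by the $g_i$ with $n_i\le d$. Since the $g_i$ form a regular sequence of elements of degree $\ge 6$, the quotient $J_d/J_{d-1}$ is
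  \[
    W_d=\F_2\{g_i\mid n_i=d\}
  \]
  in degree $2d+2$, and is $H^2(M;\F_2)\otimes W_d$ in degree $2d+4$. We have $\Sq^2g_i=w_ig_i$, so $\Sq^2$ induces the map
  \[
    W_d\to H^2(M;\F_2)\otimes W_d,\qquad g_i\mapsto w_i\otimes g_i.
  \]
  Therefore the multiplicity of $(d,w)$ in $w(M)$ is the dimension of the space of those $g\in W_d$ which map to $w\otimes g$. This description is preserved by $\phi$.
\end{proof}

Finally, we prove Corollary \ref{sharp}. Following \cite{FGIL}, we call a pair of degree two cohomology classes of a space \emph{strong} if its classifying map into $\C P^\infty\times\C P^\infty$ deforms into $\C P^\infty\vee\C P^\infty$. The pullback of a strong pair along any map is strong.

We use the following result of Fu, Gong, Ivanov and Li \cite[Proposition 3.6, the proof of Lemma 4.6, and Corollary 7.6]{FGIL}. There are quasitoric manifolds $M$ and $M'$ over the $4$-cube with isomorphic cohomology rings, a map $s\colon B\to M$ from a closed smooth $6$-manifold, and a strong pair $(a,b)$ on $M'$, such that $(s^*\phi(a),s^*\phi(b))$ is not strong for any graded ring isomorphism $\phi\colon H^*(M')\to H^*(M)$. In their notation, $M=P_{u+v}$ and $M'=P_{u-v}$ are $\C P^1$-bundles over $B$, and $s$ is a section.

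\begin{proof}
  [Proof of Corollary \ref{sharp}]
  Let $M$ and $M'$ be as above. The cube is flag, so both are Koszul by Lemma \ref{base}, and their loop spaces are H-equivalent by Theorem \ref{Koszul}. Suppose that the loop spaces are $A_3$-equivalent. By the same theorem, there is a homotopy equivalence $g\colon M_3\to M_3'$ of $6$-skeleta, and in degree two $g^*$ agrees with a ring isomorphism $\phi\colon H^*(M')\to H^*(M)$. Since $\dim B=6$, we may assume that $s$ maps into $M_3$. Then $(s^*\phi(a),s^*\phi(b))$ is the pullback of $(a,b)$ along $g\circ s$, so it is strong. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} Sa. Basu and So. Basu, Homotopy groups of highly connected manifolds, Adv. Math. \textbf{337} (2018), 363--416.

\bibitem{BT} P. Beben and S. Theriault, Homotopy groups of highly connected Poincar\'e duality complexes, Doc. Math. \textbf{27} (2022), 183--211.

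\bibitem{Be} A. Berglund, Koszul spaces, Trans. Amer. Math. Soc. \textbf{366} (2014), 4551--4569.

\bibitem{BP} V. M. Buchstaber and T. E. Panov, \emph{Toric Topology}, Math. Surveys Monogr. \textbf{204}, Amer. Math. Soc., 2015.

\bibitem{CHJ} S. Choi, T. Hwang and H. Jang, Strong cohomological rigidity of Bott manifolds, Adv. Math. (2025).

\bibitem{CPS} S. Choi, T. Panov and D. Y. Suh, Toric cohomological rigidity of simple convex polytopes, J. Lond. Math. Soc. (2) \textbf{82} (2010), 343--360.

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e, \emph{Lusternik--Schnirelmann Category}, Math. Surveys Monogr. \textbf{103}, Amer. Math. Soc., 2003.

\bibitem{DJ} M. W. Davis and T. Januszkiewicz, Convex polytopes, Coxeter orbifolds and torus actions, Duke Math. J. \textbf{62} (1991), 417--451.

\bibitem{D} V. Dotsenko, Homotopy invariants for $\overline{\mathcal M}_{0,n}$ via Koszul duality, Invent. Math. \textbf{228} (2022), 77--106.

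\bibitem{F} R. Fr\"oberg, Determination of a class of Poincar\'e series, Math. Scand. \textbf{37} (1975), 29--39.

\bibitem{FGIL} X. Fu, T. Gong, S. O. Ivanov and Y. Li, Cohomological non-rigidity of toric manifolds, arXiv:2609.39707.

\bibitem{HK} S. Hasui and D. Kishimoto, $p$-local stable cohomological rigidity of quasitoric manifolds, arXiv:1605.03522.

\bibitem{HKTT} S. Hasui, D. Kishimoto, Y. Tong and M. Tsutaya, Homotopy commutativity in quasitoric manifolds, arXiv:2404.01510.

\bibitem{J} I. M. James, Reduced product spaces, Ann. of Math. (2) \textbf{62} (1955), 170--197.

\bibitem{JW} I. M. James and J. H. C. Whitehead, The homotopy theory of sphere bundles over spheres (I), Proc. London Math. Soc. (3) \textbf{4} (1954), 196--218.

\bibitem{MS} M. Masuda and D. Y. Suh, Classification problems of toric manifolds via topology, in: \emph{Toric Topology}, Contemp. Math. \textbf{460}, Amer. Math. Soc., 2008, 273--286.

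\bibitem{MM} J. W. Milnor and J. C. Moore, On the structure of Hopf algebras, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem{PR} T. Panov and N. Ray, Categorical aspects of toric topology, in: \emph{Toric Topology}, Contemp. Math. \textbf{460}, Amer. Math. Soc., 2008, 293--322.

\bibitem{PT} T. Panov and S. Theriault, The homotopy theory of polyhedral products associated with flag complexes, Compos. Math. \textbf{155} (2019), 206--228.

\bibitem{PTV} T. Panov, S. Theriault and F. Vylegzhanin, Iterated Whitehead products in the homotopy groups of polyhedral products, arXiv:2606.13165.

\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, Univ. Lecture Ser. \textbf{37}, Amer. Math. Soc., 2005.

\bibitem{Sa} H. Samelson, A connection between the Whitehead and the Pontryagin product, Amer. J. Math. \textbf{75} (1953), 744--752.

\bibitem{Stn} L. Stanton, Loop space decompositions of moment-angle complexes associated to flag complexes, arXiv:2306.12814.

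\bibitem{St} J. Stasheff, \emph{H-Spaces from a Homotopy Point of View}, Lecture Notes in Math. \textbf{161}, Springer, 1970.

\bibitem{Ts} M. Tsutaya, Mapping spaces from projective spaces, Homology Homotopy Appl. \textbf{18} (2016), 173--203.

\bibitem{V} F. Vylegzhanin, Loop homology of moment-angle complexes in the flag case, arXiv:2403.18450.

\bibitem{W} J. H. C. Whitehead, A certain exact sequence, Ann. of Math. (2) \textbf{52} (1950), 51--110.

\end{thebibliography}

\end{document}
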